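\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ac}{\mathcal A}
\newcommand{\dS}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\ret}{\mathrm{ret}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Non radiative solutions: even dimensions and large data]{Non radiative solutions of the energy critical wave equation: even dimensions and large data}
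\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of the energy critical wave equation is non radiative if its energy in the region $|x|\ge |t|+R$ tends to $0$ as $t\to\pm\infty$. C\^ote and Laurent proved that in dimensions $3$ and $5$ the small non radiative solutions form a manifold, which is a graph over the non radiative free waves.

We decide for which dimensions $d\ge3$ and which power nonlinearities such a description holds, without symmetry assumption. It holds in all cases except for the defocusing equation in even dimension $d\ge6$, where it is false. The graph is continuous, and of class $C^1$ if $d\le6$. For $d\le 6$ we also remove the smallness assumption: outside the exceptional case, the whole set of non radiative solutions is a $C^1$ submanifold of the energy space.
\end{abstract}

\maketitle

\section{Introduction}

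We study real valued solutions of
\begin{equation}\label{nlw}
\Box u:=\partial_t^2u-\Delta u=f(u),\qquad (t,x)\in\R\times\R^d,\quad d\ge3.
\end{equation}
Here $q=\frac{d+2}{d-2}$, and $f(u)=\pm|u|^{q-1}u$, or $f(u)=\pm u^q$ when $q$ is an integer. One family of equations will behave differently from the others. We call $f$ \emph{exceptional} if
\[ d\text{ is even},\qquad d\ge6,\qquad\text{and}\qquad f(u)=-|u|^{q-1}u. \]

Write $\vec u=(u,\partial_tu)$, $\Hc^\gamma=\dot H^\gamma\times\dot H^{\gamma-1}$ and $\Hc=\Hc^1$. We identify a free wave with its data at $t=0$. Let $X$ be the space of functions with $\vec u\in C_b(\R,\Hc)$ and finite Strichartz norms, defined in \S\ref{s:spaces}. For $d\le6$, a global solution belongs to $X$ exactly when it belongs to $W=L^q(\R,L^{2q})$. Small data in $\Hc$ give rise to solutions in $X$; see \cite{BCLPZ} for high dimensions.

For $R\ge0$, let $\Omega_R=\{|x|>|t|+R\}$ and
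\[ E_{\ext,R}(u)=\frac12\sum_\pm\lim_{t\to\pm\infty}\|\nabla_{t,x}u(t)\|^2_{L^2(|x|\ge|t|+R)}. \]
We denote by $P_L(R)\subset\Hc$ the space of free waves with $E_{\ext,R}=0$, and by $\pi_R$ the orthogonal projection onto it. The nonlinear analogue is the set $\Pc(R)$ of data whose solution $u$ of \eqref{nlw} belongs to $X$ and satisfies $E_{\ext,R}(u)=0$.

\bigskip

Non radiative solutions are the obstruction in the channel of energy method of Duyckaerts, Kenig and Merle; see \cite{DKM23}. The space $P_L(R)$ is known explicitly in all dimensions \cite{KLLS,CL24,LSWW}. For radial data, small nonlinear non radiative solutions were classified by Collot, Duyckaerts, Kenig and Merle \cite{CDKM}, after \cite{DKM21}. Their theorem covers analytic nonlinearities, and the focusing power when $d$ is odd or $d\in\{4,6\}$. They leave open the focusing power in higher even dimensions.

Without symmetry, Li, Shen, Wang and Wei \cite{LSWW} obtained decay estimates in dimension $3$. C\^ote and Laurent \cite[Theorem 1.2]{CL} proved that for $d=3,5$ the set $\Pc(R)$ is, near $0$, a $C^1$ graph over $P_L(R)$. Their proof uses the exterior energy identity of odd dimensions. In even dimension even the corresponding inequality fails \cite{CKS}.

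\bigskip

Our goal is to find the exact range of validity of this description. The first result is positive.

\begin{thm}\label{t:small}
Let $d\ge3$. There exist $\e,C>0$ such that for every $R>0$ there is a continuous map
\[ \Psi:\{v\in P_L(R):\|v\|_\Hc<\e\}\to P_L(R)^\perp,\qquad \|\Psi(v)\|_\Hc\le C\|v\|_\Hc^q, \]
whose graph $\{v+\Psi(v)\}$ is contained in $\Pc(R)$. It is of class $C^1$ if $d\le6$. If $f$ is not exceptional, this graph is equal to
\[ \Pc(R)\cap\{v\in\Hc:\ \|\pi_Rv\|_\Hc<\e,\ \|v-\pi_Rv\|_\Hc<\e\}. \]
\end{thm}

For $d\le 6$, the map $v\mapsto v+\Psi(\pi_Rv)$ is then a local diffeomorphism of $\Hc$ which commutes with $\pi_R$ in the sense of \cite{CL} (it preserves $\pi_Rv$) and straightens $\Pc(R)$. For even $d\ge8$, the parametrization is new even for radial data. The second result shows that the exception cannot be removed.

\begin{thm}\label{t:counter}
Let $f$ be exceptional and $R>0$. There are nonzero radial data $v_i\in\Pc(R)$ such that
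\[ \|v_i\|_\Hc\to0\qquad\text{and}\qquad \|\pi_Rv_i\|_\Hc\le C\|v_i\|_\Hc^{\frac{d-2}{d-4}} . \]
In no neighbourhood of $0$ is $\Pc(R)$ a $C^1$ submanifold of $\Hc$, or a graph over $P_L(R)$.
\end{thm}

We now turn to large data, for $d\le6$. Only the region $\Omega_R$ matters, so it is natural to consider
\begin{equation}\label{trunc}
\Box u=\one_{\Omega_R}f(u).
\end{equation}
The data for which \eqref{trunc} has a solution in $X$ form an open subset of $\Hc$. Let $\Pc^{\ext}(R)$ consist of those for which $E_{\ext,R}(u)=0$. By finite speed of propagation, $\Pc(R)$ is an open subset of $\Pc^{\ext}(R)$. The latter also contains solutions that do not scatter, such as the ground state of the focusing equation.

\begin{thm}\label{t:large}
Let $3\le d\le6$ and $R>0$, and assume that $f$ is not exceptional. Then $\Pc^{\ext}(R)$, and hence $\Pc(R)$, is a $C^1$ submanifold of $\Hc$. Its tangent space at $\vec u(0)$ consists of the data of the solutions $v\in X$ of
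\[ \Box v=\one_{\Omega_R}f'(u)v,\qquad E_{\ext,R}(v)=0 . \]
\end{thm}

Theorems \ref{t:small} and \ref{t:large} rest on the following gain of decay, which we express at low frequencies.

\begin{thm}\label{t:decay}
Let $d\ge3$ and $\frac12<\gamma<1$. There exist $\e,C>0$ with the following properties.
\begin{enumerate}
\item If $f$ is not exceptional, $R>0$, $v\in\Pc(R)$ and $\|v\|_\Hc\le\e$, then
\[ \|v\|_{\Hc^\gamma}\le CR^{1-\gamma}\|v\|_\Hc. \]
\item For every $f$, the only $v\in\Pc(0)$ with $\|v\|_\Hc\le\e$ is $v=0$.
\end{enumerate}
\end{thm}

In odd dimension, (2) is a direct consequence of the exterior energy identity of \cite{DKM12}.

These results answer the question completely in the range $3\le d\le6$ of the equations considered in \cite{CL}. For $d\ge7$, where $q<2$, we do not know whether $\Psi$ is $C^1$ away from $0$, and we do not treat large data.

\bigskip

The difficulty in even dimension comes from \emph{resonances}. These are non radiative free waves of homogeneity $1-\frac d2$, whose energy diverges logarithmically. In the radial case there is only one, and \cite{CDKM} identifies two ways in which it can be ruled out: either the leading nonlinear term does not see it, or that term makes it grow from one scale to the next. We use the same alternative.

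Without symmetry there is one resonance for each spherical harmonic, and the growth is visible in a Lorentz invariant norm which is weaker than the energy. We therefore foliate $\Omega_0$ by the hyperboloids $|x|^2-t^2=\mathrm{const}$. The resonant part of the solution then obeys an equation with a nonnegative coefficient (Proposition \ref{p:rep}), and the remainder is controlled by a dispersive estimate between hyperboloids (Appendix \ref{a:disp}). For the defocusing sign the same equation produces logarithmic decay, which is compatible with finite energy exactly when $d>4$.

The scheme of the proof of Theorem \ref{t:small}, a fixed point for a non radiative inverse of $\Box$, is that of \cite{CL}; see also \cite{CDKM}. For large data the linearized problem is Fredholm, and we show that its cokernel is trivial by unique continuation (Appendix \ref{a:uc}).

\section{Proofs}

By scaling we take $R=1$, unless $R=0$ is specified. We set
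\[ m=\frac{d-1}2,\qquad p=\frac{2(d+1)}{d-1},\qquad\kappa=\frac{d+1}{2d}\in\Big(\frac12,1\Big). \]
We write $\Delta_j$ for smooth Littlewood--Paley projections in $x$ onto $|\xi|\approx e^j$.

\subsection{Function spaces}\label{s:spaces}

Let $S=L^{\frac{2(d+1)}{d-2}}(\R^{1+d})$, $\delta_yu=u(t,x+y)-u(t,x)$, and
\[ \|u\|_B^2=\int_{\R^d}\frac{\|\delta_yu\|_{L^p(\R^{1+d})}^2}{|y|^{d+1}}\,dy\approx\sum_je^j\|\Delta_ju\|^2_{L^p(\R^{1+d})}. \]
Define $B'$ in the same way with $p'$ in place of $p$. The space $X$ is given by $\vec u\in C_b(\R,\Hc)$ and $u\in B\cap S$, together with $u\in W$ if $d\le6$. Let $N=B'+L^1L^2$.

For $\gamma\in\{1-\kappa,\frac12,\kappa\}$, let $S^\gamma=L^aL^b$, where $\frac1a=\frac{2\gamma}p$ and $\frac1b=\frac12-\frac{2\gamma}{d+1}$. These pairs are admissible. Let $N^\gamma$ be the Lebesgue space dual to $S^{1-\gamma}$, and let $X^\gamma$ be given by $\vec u\in C_b(\R,\Hc^\gamma)$ and $u\in S^\gamma$. The Strichartz estimates \cite{GV,KT} read
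\begin{equation}\label{str}
\|u\|_X\lesssim\|\vec u(0)\|_\Hc+\|\Box u\|_N,\qquad \|u\|_{X^\gamma}\lesssim\|\vec u(0)\|_{\Hc^\gamma}+\|\Box u\|_{N^\gamma}.
\end{equation}
For a source $h$, we put
\[ Eh(t)=\int_\R\frac{\sin((t-t')|\nabla|)}{|\nabla|}h(t')\,dt',\qquad Ch(t)=\int_\R\frac{\cos((t-t')|\nabla|)}{|\nabla|}h(t')\,dt'. \]
We let $E_\ret h$ be the first integral restricted to $t'<t$. If $u\in X$ and $\Box u=h\in N$, then $u$ scatters to free waves $u_\pm$ as $t\to\pm\infty$, and
\[ u=u_-+E_\ret h,\qquad u_+=u_-+Eh. \]

By H\"older's inequality, $\|Vv\|_{N^\gamma}\le\|V\|_{L^{(d+1)/2}}\|v\|_{S^\gamma}$, and therefore
\begin{equation}\label{nl}
\begin{gathered}
\|f(u)-f(v)\|_{N^\gamma}\lesssim(\|u\|_S+\|v\|_S)^{q-1}\|u-v\|_{S^\gamma},\\
\|f(u)\|_{B'}\lesssim\|u\|_S^{q-1}\|u\|_B .
\end{gathered}
\end{equation}
The second bound is the first one with $\gamma=\frac12$, applied to the translates of $u$. If $d\le6$, then $u\mapsto f(u)$ is $C^1$ from $X\cap X^\kappa$ to $L^1L^2\cap N^\kappa$.

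We record three consequences and complements.

\smallskip
(i) Since $S^\kappa=L^aL^{2d/(d-2)}$, every $u\in X$ belongs to $S^\kappa$ locally in time. By \eqref{str} and \eqref{nl}, a solution in $X$ of \eqref{nlw} or \eqref{trunc} with data in $\Hc^\kappa$ therefore belongs to $X^\kappa$. In the same way, two functions of $X$ with the same data on $|x|>R$ that solve \eqref{nlw} in $\Omega_R$ coincide there.

\smallskip
(ii) Multiplication by $\one_{\{|x|>r\}}$ is bounded on $\dot W^{a,p'}(\R^d)$ for $0\le a<1/p'$, uniformly in $r$ \cite{Str}. As $1/p'>\frac12$, real interpolation shows that multiplication by $\one_{\Omega_R}$ is bounded on $B'$.

\smallskip
(iii) We have $\|\delta_yu\|_{L^p}\lesssim\sum_k\min(1,e^k|y|)\|\Delta_ku\|_{L^p}$. Together with \eqref{nl}, this gives
\[ \|\Delta_jf(u)\|_{B'}\lesssim\|u\|_S^{q-1}\sum_ke^{-|j-k|/2}\|\Delta_ku\|_B . \]
Fix $\beta<\frac12$, and let $u$ solve \eqref{nlw} with data of sufficiently small norm $\e$. Inserting $u=u_-+E_\ret f(u)$ and iterating, we obtain
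\begin{equation}\label{env}
\|\Delta_jf(u)\|_{B'}\lesssim\e^{q-1}\sum_ke^{-\beta|j-k|}\|\Delta_ku_-\|_\Hc .
\end{equation}

\subsection{The radiation field and the dilations}

The radiation field $\Gc v(s,\omega)$ of a free wave $v=(v_0,v_1)$ is defined by its Fourier transform in $s$:
\[ \widehat{\Gc v}(\nu,\omega)=\frac{|\nu|^me^{-\frac{i\pi m}2\sgn\nu}}{\sqrt{2(2\pi)^{d-1}}}\big(i\nu\hat v_0(\nu\omega)-\hat v_1(\nu\omega)\big). \]
The map $\Gc$ is an isometry from $\Hc^\gamma$ onto $\dot H^{\gamma-1}(\R,L^2(\mathbb S^{d-1}))$, and the energy of $v$ in $|x|\ge t+R$ tends to $\|\Gc v\|^2_{L^2(s>R)}$ as $t\to+\infty$; see \cite[Theorem 1.1]{CL24} and \cite{CL}. Set
\[ Jv(t,x)=(-1)^{\lfloor d/2\rfloor}v(-t,-x),\qquad P_+^R=\Gc^{-1}\one_{s>R}\Gc,\qquad P_-^R=JP_+^RJ, \]
and $P_\pm=P^1_\pm$. These projections are orthogonal on $\Hc$, and bounded on $\Hc^\gamma$ for $|\gamma-1|<\frac12$. If $u\in X$ and $\Box u\in N$, then
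\[ E_{\ext,R}(u)=0\iff P^R_+u_+=P^R_-u_-=0 . \]
If $d$ is odd, $\Gc Jv(s)=\pm\Gc v(-s)$. If $d$ is even,
\begin{equation}\label{J}
\widehat{\Gc Jv}(\nu)=-i\sgn\nu\ \widehat{\Gc v}(-\nu),\quad\text{so that}\quad \Gc Jv(s)=\pm\frac1\pi\,\mathrm{p.v.}\!\int\frac{\Gc v(s')}{s+s'}\,ds' .
\end{equation}

We complexify the free waves. Let $Z$ act on $\widehat{\Gc v}$ as multiplication by $\sgn\nu$. Thus $Z=\pm1$ on waves of the form $e^{\mp it|\nabla|}v_0$, and
\[ ZJ=-JZ,\qquad ZE=iC. \]
The dilations $U_\sigma v(t,x)=e^{\frac{d-2}2\sigma}v(e^\sigma t,e^\sigma x)$ form a unitary group $e^{i\sigma D}$ on $\Hc$, which commutes with $Z$, $J$ and $P_\pm^0$.

To describe $D$, represent $v$ by the two functions $\nu^{1/2}\widehat{\Gc v}(\pm\nu)$ of the variable $\sigma=-\log\nu$. Then $\Hc^\gamma$ becomes $e^{(\gamma-1)\sigma}L^2$ and $D$ becomes $-i\partial_\sigma$. So a function $g(D)$ is bounded on $\Hc^\gamma$ when $g$ is bounded on the line $\Im\lambda=1-\gamma$. The operators obtained for two values of $\gamma$ agree on the intersection if $g$ is holomorphic and bounded in the strip between the two lines.

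The next lemma diagonalizes the Hilbert and Hankel operators which appear in the exterior energy formulas of \cite{CKS,CL24}.

\begin{lem}\label{l:mellin}
Let $d$ be even and $|\gamma-1|<\frac12$. On $\Hc^\gamma$ we have
\begin{equation}\label{sigma}
2P_+^0=1+\tanh(\pi D)Z+\sech(\pi D)J .
\end{equation}
For $v,g\in\Hc^\gamma$, the two conditions $P_-^0v=0$ and $P_+^0(v+g)=0$ hold if and only if
\begin{equation}\label{key}
\tanh(\pi D)v=-ZP_+^0g .
\end{equation}
\end{lem}

\begin{proof}
On the Fourier side, multiplication by $\sgn s$ has the kernel $\mathrm{p.v.}\frac1{i\pi(\nu-\nu')}$. Moreover
\[ \mathrm{p.v.}\!\int_0^\infty\frac{x^{-\frac12-i\lambda}}{1-x}\,dx=i\pi\tanh\pi\lambda,\qquad\int_0^\infty\frac{x^{-\frac12-i\lambda}}{1+x}\,dx=\pi\sech\pi\lambda . \]
Hence $2P_+^0-1$ acts on the pair $\widehat{\Gc v}(\pm\nu)$ as the matrix
\[ \begin{pmatrix}\tanh\pi D&-i\sech\pi D\\ i\sech\pi D&-\tanh\pi D\end{pmatrix}. \]
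By \eqref{J}, this is \eqref{sigma}. It follows that $P_+^0-P_-^0=\tanh(\pi D)Z$ and $P_-^0Z=Z(1-P_+^0)$.

The first identity shows that the two conditions imply \eqref{key}. Conversely, assume \eqref{key}. The second identity gives $\tanh(\pi D)P_-^0v=0$, so $P_-^0v=0$. The first then gives $P_+^0v=-P_+^0g$.
\end{proof}

We shall reduce $R=1$ to $R=0$ as follows. Let $d$ be even, and let $u_\pm\in\Hc$ satisfy $P_\pm u_\pm=0$. Define $g_\pm$ by requiring that $\Gc g_+$ and $\Gc Jg_-$ be the odd extensions in $s$ of the restrictions to $s>0$ of $\Gc u_+$ and $\Gc Ju_-$. These extensions are supported in $[-1,1]$ and have mean zero. Thus, with $g=g_--g_+$,
\begin{equation}\label{reduce}
\begin{gathered}
\|g_\pm\|_{\Hc^{1/2}\cap\Hc}\lesssim\|u_\pm\|_\Hc,\\
\tanh(\pi D)(u_--g_-)=-ZP_+^0(u_+-u_-+g).
\end{gathered}
\end{equation}

\subsection{A non radiative inverse of the wave operator}

Let $\Hc^{\gamma,\gamma'}$ be the space with norm $\|\langle\nabla\rangle^{\gamma'-\gamma}v\|_{\Hc^\gamma}$. For $\gamma\le1$, we have $\Hc^{\gamma,1}=\Hc^\gamma\cap\Hc$.

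\begin{lem}\label{l:M}
Let $d\ge3$ and $\frac12<\gamma<1$.
\begin{enumerate}
\item For $v\in P_L(1)$, we have $\|v\|_{\Hc^\gamma}\lesssim\|v\|_\Hc$.
\item There is a real operator $M$, independent of $\gamma$, which is bounded on $\Hc^{\gamma,\gamma'}$ for $|\gamma'-\gamma|\le1$, and such that $P_-M=0$ and $P_+M=P_+$ on $\Hc^\gamma$. If $d$ is odd, $M$ is also bounded on $\Hc$.
\item The projection $\pi_1$ extends to a bounded operator on $\Hc^\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_0=P_+^0$ if $d$ is odd, and $M_0=\coth(\pi D)ZP_+^0$ if $d$ is even. This operator is real and bounded on $\Hc^\gamma$. It satisfies $P_-^0M_0=0$ and $P_+^0M_0=P_+^0$; in even dimension this is Lemma \ref{l:mellin}.

(1) If $d$ is odd, $\Gc v$ is supported in $[-1,1]$, and the claim follows. If $d$ is even, apply \eqref{reduce} with $u_\pm=v$. Then $v-g_-+M_0g\in\Hc+\Hc^\gamma$ is annihilated by $\tanh(\pi D)$. Applying $D(D+2i)^{-1}\coth(\pi D)$, we see that it is annihilated by $D$. So it is constant as a function of $\sigma$, hence zero, and $v=g_--M_0g$.

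(2) Let $\tau_c$ be the translation in time by $c$. It translates $\Gc v$ by $c$, and $J\tau_c=\tau_{-c}J$. Choose $\chi\in C_c^\infty((-1,1))$ with integral $1$, and set
\[ M=\int\chi(c)\,\tau_cM_0\tau_{-c}\,dc . \]
The two identities follow from those for $M_0$. The commutator $[\partial_t,M]$ is given by the same integral with $-\chi'$ in place of $\chi$, so it is bounded on $\Hc^\gamma$. Hence $M$ is bounded on $\Hc^{\gamma,\gamma+1}$, which is the domain of $\partial_t$, and on $\Hc^{\gamma,\gamma-1}=\Hc^\gamma+\partial_t\Hc^\gamma$. We conclude by interpolation.

(3) We first check that $P_+P_-$, and hence $P_-P_+$, maps $\Hc^\gamma$ into $\Hc$. It vanishes if $d$ is odd. If $d$ is even, \eqref{J} reduces the claim to an $L^2(1,\infty)$ bound for $\int G(s')(s+s')^{-1}ds'$, where $G\in\dot H^{\gamma-1}$ is supported in $[1,\infty)$. Let $\phi$ be a mollifier supported in $[-\frac12,\frac12]$, and write $G=\phi*G+\partial_s(\phi_1*G)$, where $\phi_1$ is the compactly supported primitive of $\delta_0-\phi$. Both $\phi*G$ and $\phi_1*G$ are in $L^2(\frac12,\infty)$. The kernels $(s+s')^{-1}$ and $(s+s')^{-2}$ are bounded on that space, which proves the claim.

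Now let $v\in\Hc^\gamma\cap\Hc$, and set
\[ v'=v-P_+v-P_-v,\qquad v''=MP_+v'+(1-M)P_-v' . \]
Since $P_\pm v'=-P_\pm P_\mp v$, we have $\|v''\|_{\Hc^\gamma\cap\Hc}\lesssim\|v\|_{\Hc^\gamma}$. Also $v'-v''\in P_L(1)$ and $\pi_1P_\pm=0$. Hence $\pi_1v=v'-v''+\pi_1v''$, and (1) gives the bound.
\end{proof}

\begin{prop}\label{p:T}
Let $Th=E_\ret h-MEh$, and let $T_1h$ be obtained from $Th$ by subtracting the free wave $\pi_1\overrightarrow{Th}(0)$. Then $T$ and $T_1$ are bounded from $N^\kappa$ to $X^\kappa$, and from $N\cap N^\kappa$ to $X\cap X^\kappa$. If $h\in N\cap N^\kappa$, a function $u\in X$ satisfies $\Box u=h$ and $E_{\ext,1}(u)=0$ if and only if
\[ u=v+T_1h\quad\text{for some }v\in P_L(1), \]
and then $v=\pi_1\vec u(0)$.
\end{prop}

\begin{proof}
The bounds follow from \eqref{str} and Lemma \ref{l:M}. The scattering states of $Th$ are $-MEh$ at $-\infty$ and $(1-M)Eh$ at $+\infty$, so $Th$ is non radiative. Two non radiative solutions of $\Box u=h$ differ by an element of $P_L(1)$.
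\end{proof}

\subsection{The resonant part in even dimension}

In this subsection $d\ge4$ is even. For $z=(t,x)$ write $z^2=|x|^2-t^2$, and let $z\cdot z'$ be the associated bilinear form. Let $\dS=\{y:y^2=1\}$. On $\Omega_0$ we use the coordinates $z=\rho y$, with $\rho=e^\sigma$ and $y\in\dS$, so that $dz=\rho^{d+1}d\sigma\,dy$. To a function $u$ and a source $h$ we associate the functions on $\R\times\dS$
\[ u^\flat=\rho^{\frac{d-2}2}u,\qquad h^\sharp=\rho^{\frac{d+2}2}h . \]
Then $U_\sigma$ acts on $u^\flat$ by translation, and $J$ acts on the variable $y$ only. With norms on the left taken for $d\sigma\,dy$, and on the right for $dz$ on $\Omega_0$,
\[ \|e^{\sigma/2}u^\flat\|_p=\|u\|_p,\qquad\|e^{\sigma/2}h^\sharp\|_{p'}=\|h\|_{p'},\qquad\|\rho^2V\|_{\frac{d+1}2}=\|V\|_{\frac{d+1}2}. \]
We also have
\begin{equation}\label{hardy}
\|u^\flat\|_p=\|\rho^{-1/2}u\|_{L^p(\Omega_0)}\lesssim\|u\|_{L^p\dot W^{1/2,p}}\lesssim\|u\|_B .
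\end{equation}
Indeed, fix $t$, and rescale so that $|t|=1$. On $|x|\ge2$ this is Hardy's inequality. On $1<|x|<2$, the traces of $u(t)$ on spheres are bounded in $L^p$ because $p>2$, and $(|x|-1)^{-p/4}$ is integrable because $p<4$.

Let $Y$ be a real spherical harmonic of degree $l$, and set $n=l+\frac{d-2}2$, $r=|x|$ and $t=r\sin\theta$. Let $\varphi_n(\theta)=\cos n\theta$ if $n$ is even, and $\varphi_n(\theta)=\sin n\theta$ if $n$ is odd. The resonances are the functions $\varphi_Y=r^{1-d/2}\varphi_n(\theta)Y$.

\begin{lem}\label{l:res}
Let $h=r^{1-d/2}h_0(t,r)Y\in C_c^\infty(\Omega_0)$ be real. Then, in $\Omega_0$,
\begin{equation}\label{res}
\frac{1-J}{2\pi}\int_\R U_\sigma Ch\,d\sigma=\frac{\varphi_Y}{\pi n}\iint\varphi_n(\theta')h_0(t',r')\frac{r'dr'dt'}{\rho'} .
\end{equation}
\end{lem}

\begin{proof}
Let $J_n$ be the Bessel function. By the Hankel transform,
\[ Ch=r^{1-d/2}Y\Re\int_0^\infty e^{it\nu}J_n(r\nu)b(\nu)\,d\nu,\qquad b(\nu)=\iint e^{-it'\nu}J_n(r'\nu)h_0\,r'dr'dt' . \]
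For $|t|<r$, the Weber--Schafheitlin formulas \cite[\S13.42]{Wat} give
\[ \int_0^\infty e^{it\nu}J_n(r\nu)\frac{d\nu}\nu=\frac{e^{in\theta}}n,\qquad\int_0^\infty e^{it\nu}J_n(r\nu)\,d\nu=\frac{e^{in\theta}}\rho . \]
The double integral in $(\sigma,\nu)$ converges absolutely, and we obtain
\[ \int_\R U_\sigma Ch\,d\sigma=\frac{r^{1-d/2}Y}n\iint\cos\big(n(\theta-\theta')\big)h_0\frac{r'dr'dt'}{\rho'} . \]
Finally, $J$ multiplies $Y\cos n\theta$ by $(-1)^{n+1}$ and $Y\sin n\theta$ by $(-1)^n$.
\end{proof}

\begin{prop}\label{p:rep}
There exist
\begin{itemize}
\item a bounded, symmetric and nonnegative operator $\Pi:L^{p'}(\dS)\to L^p(\dS)$,
\item an operator $K$, bounded from $e^{-\beta\sigma}L^{p'}(\R\times\dS)$ to $e^{-\beta\sigma}L^p(\R\times\dS)$ for $\beta=0$ and for $\beta=\frac12$,
\end{itemize}
with the following property. Let $h\in B'$ vanish outside $\Omega_0$, with $h^\sharp\in L^{p'}$. Let $v\in\Hc$ and $g\in\Hc^{1/2}\cap\Hc$ satisfy $\tanh(\pi D)v=-ZP_+^0(Eh+g)$. Then
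\begin{equation}\label{ode}
\partial_\sigma\big((v+E_\ret h)^\flat-Kh^\sharp-k_g\big)=\Pi h^\sharp ,
\end{equation}
where $k_g$ depends linearly on $g$, and $\|e^{\sigma/2}k_g\|_p\lesssim\|g\|_{\Hc^{1/2}}$.
\end{prop}

\begin{proof}
\emph{Step 1: weighted bounds.} By Proposition \ref{p:disp}, the maps $h^\sharp\mapsto(Eh)^\flat$ and $h^\sharp\mapsto(Ch)^\flat$ are convolutions in $\sigma$ with operator valued kernels whose norms from $L^{p'}(\dS)$ to $L^p(\dS)$ are
\[ \lesssim e^{-\tau/2}|\sinh\tau|^{-2/p}. \]
Note that $\frac12<\frac2p<1$. By the Hardy--Littlewood--Sobolev inequality, both maps are bounded for $\beta=0$ and $\beta=\frac12$. As $p'<p$, the Christ--Kiselev lemma \cite{ChK}, applied in the time variable $t$, gives the same bounds for $E_\ret$.

These formulas and bounds are first obtained for $h\in C_c^\infty(\Omega_0)$. They extend to compactly supported $h$ with $h^\sharp\in L^{p'}$, since the approximation then also holds in $L^{p'}(\R^{1+d})$. They extend to the $h$ of the statement by multiplying by cutoffs $\chi(z/L)$ and letting $L\to\infty$.

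Let $c(\tau)$ be the kernel associated with $C$. It is integrable, and we set $\Pi_0=\int c(\tau)d\tau$. Then
\[ (Ch)^\flat=\Pi_0h^\sharp+\partial_\sigma(\tilde c*h^\sharp),\qquad\tilde c(\tau)=\int_{-\infty}^\tau c-\one_{\tau>0}\Pi_0 . \]
Both $\tilde c$ and $e^{\tau/2}\tilde c$ are bounded and decay exponentially, so convolution with $\tilde c$ is bounded for both values of $\beta$. Let $\Pi=\frac1{2\pi}(1-J)\Pi_0$. By Lemma \ref{l:res},
\[ \Pi=\sum_Y\frac1{\pi n}\,\varphi_Y\otimes\varphi_Y \]
on a dense set, where $Y$ runs over an orthonormal basis. So $\Pi$ is symmetric and nonnegative.

\emph{Step 2: the identity.} Let
\[ m_1(\lambda)=\coth\pi\lambda-\frac1{\pi\lambda},\qquad m_2(\lambda)=\csch\pi\lambda-\frac1{\pi\lambda}. \]
These functions are holomorphic for $|\Im\lambda|<1$ and satisfy Mikhlin's condition on horizontal lines. So $m_1(D)$ and $m_2(D)$ are bounded on $e^{-\beta\sigma}L^p(\R\times\dS)$ for both values of $\beta$. Apply $iD\coth(\pi D)$ to the equation for $v$, and use \eqref{sigma} and \eqref{hardy}. In the sense of distributions in $\sigma$,
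\[ \partial_\sigma\Big(v+\tfrac12\big(1+Zm_1(D)+ZJm_2(D)\big)(Eh+g)\Big)^\flat=-\frac i{2\pi}\big(Z(1+J)(Eh+g)\big)^\flat . \]
Since $ZE=iC$ and $ZJE=-iJC$, the contribution of $h$ to the right hand side is $\frac1{2\pi}(1-J)(Ch)^\flat$. Thus \eqref{ode} holds with
\begin{align*}
Kh^\sharp&=\big(E_\ret h-\tfrac12Eh\big)^\flat-\tfrac i2\big(m_1(D)-Jm_2(D)\big)(Ch)^\flat+\tfrac1{2\pi}(1-J)\,\tilde c*h^\sharp,\\
k_g&=-\tfrac12\big(g+Zm_1(D)g+ZJm_2(D)g\big)^\flat+\frac i{2\pi}\int_\sigma^\infty\big(Z(1+J)g\big)^\flat d\sigma' .
\end{align*}
The bound on $K$ follows from Step 1, and the bound on $k_g$ from \eqref{str} with $\gamma=\frac12$.
\end{proof}

\subsection{Decay of small non radiative solutions}

\begin{proof}[Proof of Theorem \ref{t:decay}]
Let $u$ be a solution with data in $\Pc(1)$, of small norm $\e$. For (1), we must treat odd dimensions, the focusing equation in even dimension, and $f=\pm u^q$ for $d=4,6$.

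\emph{Step 1: some decay implies the full estimate.} Assume that $u_-\in\Hc^{\gamma_1}$ for some $\gamma_1\in[\gamma,1]$, with $\gamma_1<1$ if $d$ is even. For $L\ge1$, consider the norm
\[ \|v\|_L^2=\sum_j\min\big(e^{(1-\gamma)j_-},Le^{(1-\gamma_1)j_-}\big)^2\|\Delta_jv\|_\Hc^2,\qquad j_-=\max(-j,0). \]
It is a norm on the sum of the spaces $\Hc^{\gamma,1}$ and $\Hc^{\gamma_1,1}$, and by Lemma \ref{l:M} the operator $M$ is bounded for it uniformly in $L$. By \eqref{env} with $\beta>1-\gamma$,
\[ \|Ef(u)\|_L+\|\vec u(0)-u_-\|_L\lesssim\e^{q-1}\|u_-\|_L<\infty . \]
Now $u_-+MEf(u)\in P_L(1)$, so Lemma \ref{l:M}(1) gives $\|u_-\|_L\lesssim\e+\e^{q-1}\|u_-\|_L$. Letting $L\to\infty$, we obtain $\|\vec u(0)\|_{\Hc^\gamma}\lesssim\e$. This proves (1) for odd $d$, with $\gamma_1=1$.

\smallskip
\emph{Step 2: $d\in\{4,6\}$ and $f=\pm u^q$.} We use frequency envelopes, as in \cite{Tao}. Let $y_k=\|\Delta_ku_-\|_\Hc$ and $c_k=\sup_je^{-\delta|j-k|}y_j$, where $\delta>0$ is small. Then $\sum c_k^2\lesssim\e^2$. We claim that
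\begin{equation}\label{cubic}
\|\Delta_kEf(u)\|_\Hc\lesssim c_k^3 .
\end{equation}

The pairs $(q,b)$ are admissible for all $b$ close to $2q$. Consider functions $u_i$ with frequencies $e^{j_1}\le\dots\le e^{j_q}$, whose corresponding Strichartz norms, normalized at the level of the energy, are at most $1$. There is $\eta>0$ such that
\[ \|\Delta_k(u_1\cdots u_q)\|_{L^1L^2}\lesssim e^{-\eta(|k-j_q|+j_q-j_1)} . \]
Indeed, H\"older's inequality with $b>2q$ for $u_1$ and $b<2q$ for $u_q$ gains a power of $e^{j_1-j_q}$. Bernstein's inequality from an exponent slightly below $2$ gains a power of $e^{k-j_q}$, and the left side vanishes for $k\gg j_q$. By \eqref{env}, the Strichartz norms of $\Delta_ju$ are $\lesssim c_j$. For $\delta\ll\eta$ we deduce $\|\Delta_kf(u)\|_{L^1L^2}\lesssim c_k^q$. This is \eqref{cubic} when $d=4$.

If $d=6$, the Strichartz norms of $\Delta_j(u-u_-)$ are therefore $\lesssim c_j^2$, and
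\[ \|\Delta_k(u^2-u_-^2)\|_{L^1L^2}\lesssim c_k^3. \]
It remains to show that $E(u_-^2)=0$. By density, it suffices to prove that $\int v_1v_2v_3\,dz=0$ for free waves whose data have Fourier transforms in $C_c^\infty(\R^6\setminus\{0\})$. Insert a factor $e^{-\mu^2t^2}$. The integral is then bounded by a sum of terms
\[ C\mu^{-1}\int e^{-\phi^2/4\mu^2}d\xi_1d\xi_2,\qquad\phi=\pm|\xi_1|\pm|\xi_2|\pm|\xi_1+\xi_2|, \]
over a compact set on which $|\phi|\gtrsim\sin^2\angle(\xi_1,\xi_2)$. Each term is $O(\mu^{3/2})$, and we let $\mu\to0$. This proves \eqref{cubic}.

Now use \eqref{reduce}, with $v=u_--g_-$. The function $(1-e^{i\lambda})\coth\pi\lambda$ is holomorphic and bounded for $|\Im\lambda|\le\frac14$. Hence $(1-U_1)v$ is the image of $Ef(u)+g$ by an operator which is bounded on $\Hc^{3/4}$ and on $\Hc^{5/4}$, and so
\[ \|\Delta_j(1-U_1)v\|_\Hc\lesssim c_j^3+\e e^{j/4}. \]
Since $\Delta_jU_1=U_1\Delta_{j-1}$ and $\|\Delta_jv\|_\Hc\to0$ as $j\to-\infty$, we can sum over $j\le k$. We get
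\[ y_k\lesssim\e^2\bar c_k+\e e^{\delta k},\qquad\text{where}\quad\bar c_k=\sup_{j\le k}c_j=\sup_je^{-\delta(j-k)_+}y_j . \]
As $\bar c_j\le e^{\delta(j-k)_+}\bar c_k$, it follows that $\bar c_k\lesssim\e^2\bar c_k+\e e^{\delta k}$, and so $y_k\lesssim\e e^{\delta k}$. Thus $u_-\in\Hc^{\gamma_1}$ for all $\gamma_1\in[1-\frac\delta2,1]$, and Step 1 applies.

\smallskip
\emph{Step 3: $d$ even and $f=|u|^{q-1}u$.} Let $V=\one_{\Omega_1}|u|^{q-1}\ge0$ and $h=Vu\in B'$. Replace $u$ by the solution of $\Box u=h$ with the same data. This does not change $u$ in $\Omega_1$. Write $w=u^\flat$ and $H=h^\sharp=\rho^2Vw$. By \eqref{hardy}, $w\in L^p$ and $H\in L^{p'}$. Also $H=0$ for $\sigma<0$. By \eqref{reduce} and Proposition \ref{p:rep},
\[ w=a+KH+k,\qquad\partial_\sigma a=\Pi H,\qquad\|e^{\sigma/2}k\|_p\lesssim\e , \]
where $k=k_g+g_-^\flat$. In particular $a\in L^p((0,\infty)\times\dS)$.

Let $\langle\cdot,\cdot\rangle$ be the pairing on $\dS$. For $\sigma_0<\sigma_1$ and $I=\int_{\sigma_0}^{\sigma_1}H\,d\sigma$, the symmetry of $\Pi$ gives
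\begin{equation}\label{mono}
\int_{\sigma_0}^{\sigma_1}\langle H,a\rangle\,d\sigma=\langle I,a(\sigma_1)\rangle-\tfrac12\langle I,\Pi I\rangle=\tfrac12\langle I,a(\sigma_0)+a(\sigma_1)\rangle .
\end{equation}
We have $\|I\|_{p'}\lesssim(\sigma_1-\sigma_0)^{1/p}$, while $\sigma_1^{1/p}\|a(\sigma_1)\|_p\to0$ along a sequence $\sigma_1\to\infty$. As $\Pi\ge0$, we obtain $\int_{\sigma_0}^\infty\langle H,a\rangle\le0$ for all $\sigma_0\ge0$. Consequently $\int\vartheta\langle H,a\rangle\le0$ for the nondecreasing weight $\vartheta=\min(e^\sigma,L)$.

Splitting $H$ at $\sigma=\log L$, we see that $K$ is bounded with the weight $\vartheta^{1/2}$, uniformly in $L$. Put $Q=\|\vartheta^{1/2}H\|_{p'}<\infty$. Since $V\ge0$, H\"older's inequality gives
\[ Q^2\le\|V\|_{\frac{d+1}2}\iint\vartheta\rho^2Vw^2\lesssim\e^{q-1}\int\vartheta\langle H,w\rangle . \]
By the above, the last integral is at most $\int\vartheta\langle H,KH+k\rangle\lesssim Q(Q+\e)$. Hence $Q\lesssim\e^q$. Letting $L\to\infty$, we get $\|h\|_{L^{p'}}\lesssim\e^q$.

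Therefore $Eh$ and $\vec u(0)-u_-$ are $O(\e^q)$ in $\Hc^{1/2}\cap\Hc$. Since $u_-+MEh\in P_L(1)$, Lemma \ref{l:M} gives $\|\vec u(0)\|_{\Hc^\gamma}\lesssim\e$. This completes the proof of (1).

\smallskip
\emph{Step 4: proof of (2).} If $f$ is not exceptional, let $R\to0$ in (1). Otherwise, argue as in Step 3 with $V=-\one_{\Omega_0}|u|^{q-1}$. Now $g=0$ and $k=0$, so $a\in L^p(\R\times\dS)$. Taking $\sigma_0=-\sigma_1$ in \eqref{mono} and a suitable sequence $\sigma_1\to\infty$, we get $\int_\R\langle H,a\rangle=0$. As $V$ has a constant sign,
\[ \|H\|_{p'}^2\lesssim\e^{q-1}\Big|\int\langle H,w\rangle\Big|=\e^{q-1}\Big|\int\langle H,KH\rangle\Big|\lesssim\e^{q-1}\|H\|_{p'}^2 . \]
So $h=0$. Then $\tanh(\pi D)u_-=0$ by Lemma \ref{l:mellin}, and $\vec u(0)=u_-=0$.
\end{proof}

\subsection{The manifold of non radiative solutions}

\begin{proof}[Proof of Theorem \ref{t:small}]
For small $v\in P_L(1)$, we solve
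\begin{equation}\label{fix}
u=v+T_1f(u).
\end{equation}
Consider the ball of radius $C_1\|v\|_\Hc$ in $B\cap S\cap S^\kappa$. By Fatou's lemma, it is complete for the distance of $S^\kappa$. By Lemma \ref{l:M}(1), Proposition \ref{p:T} and \eqref{nl}, the right hand side of \eqref{fix} maps this ball into itself and is a contraction, if $C_1$ is large and $v$ is small. The fixed point belongs to $X\cap X^\kappa$, solves \eqref{nlw} and is non radiative. We set $\Psi(v)=\vec u(0)-v$. Then $\pi_1\Psi(v)=0$ and $\|\Psi(v)\|_\Hc\lesssim\|v\|_\Hc^q$.

If $d\le6$, the implicit function theorem in $X\cap X^\kappa$ shows that $\Psi$ is $C^1$, after reducing $\e$.

For general $d$, let $v_i\to v$ in $P_L(1)$. The contraction estimate shows that $u_i\to u$ in $X^\kappa$, and that $f(u_i)\to f(u)$ in $N^\kappa$. With $A_y(u)=\int_0^1f'(u+\lambda\delta_yu)\,d\lambda$, we have
\[ \delta_y\big(f(u_i)-f(u)\big)=A_y(u_i)\,\delta_y(u_i-u)+\big(A_y(u_i)-A_y(u)\big)\delta_yu . \]
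For fixed $y$, the functions $A_y(u_i)-A_y(u)$ are bounded in $L^{(d+1)/2}$ and tend to $0$ locally in measure. So the last term tends to $0$ in $L^{p'}$. By dominated convergence in $y$,
\[ \|f(u_i)-f(u)\|_{B'}\lesssim\e^{q-1}\|u_i-u\|_B+o(1). \]
Hence $u_i\to u$ in $X$, and $\Psi$ is continuous.

Finally, assume that $f$ is not exceptional, and let $\vec u(0)\in\Pc(1)$ be small. By Theorem \ref{t:decay} and (i) of \S\ref{s:spaces}, $u\in X^\kappa$. By Proposition \ref{p:T}, $u$ solves \eqref{fix} with $v=\pi_1\vec u(0)$. By \eqref{nl}, equation \eqref{fix} has at most one solution in $S^\kappa$ with small norm in $S$. Thus $\vec u(0)=v+\Psi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $\mathcal Y=X\cap X^\kappa$ and $\mathcal N=L^1L^2\cap N^\kappa$. Fix a solution $u_*$ of \eqref{trunc} with data in $\Pc^{\ext}(1)$, and let $V=\one_{\Omega_1}f'(u_*)$. Recall that near $\vec u_*(0)$, the flow of \eqref{trunc} is Lipschitz from $\Hc$ to $X$, by the usual perturbation argument in $W$.

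\emph{Step 1: reduction to $\mathcal Y$.} Let $\chi\in C_c^\infty(\{|x|<2\})$ be equal to $1$ near $0$. Choose $L$ large. Then $(1-\chi(x/L))\vec u(0)$ is small in $\Hc$ for all $\vec u(0)$ near $\vec u_*(0)$. If $\vec u(0)\in\Pc^{\ext}(1)$, this cut off datum belongs to $\Pc(2L)$, by finite speed of propagation. Theorem \ref{t:decay} bounds it in $\Hc^\kappa$. The remaining part $\chi(x/L)\vec u(0)$ has compact support, so it is also bounded in $\Hc^\kappa$. Hence, near $\vec u_*(0)$, the solutions with data in $\Pc^{\ext}(1)$ are bounded in $\mathcal Y$. By Proposition \ref{p:T}, they correspond to the zeros of the $C^1$ map
\[ \mathcal F:P_L(1)\times\mathcal Y\to\mathcal Y,\qquad\mathcal F(v,u)=u-v-T_1\big(\one_{\Omega_1}f(u)\big). \]

Since $q\ge2$, H\"older's inequality gives
\[ \big\||u|^{q-1}v\big\|_{N^\kappa}\le\|u\|_S^{q-2}\|u\|_{S^\kappa}\|v\|_S . \]
This has two consequences. First, two such solutions satisfy
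\begin{equation}\label{equiv}
\|u-\tilde u\|_{\mathcal Y}\lesssim\|\vec u(0)-\vec{\tilde u}(0)\|_\Hc .
\end{equation}
Second, every non radiative solution $v\in X$ of $\Box v=Vv$ belongs to $\mathcal Y$, with $\|v\|_{\mathcal Y}\lesssim\|\vec v(0)\|_\Hc$.

\emph{Step 2: the differential $d\mathcal F(v,u)=u-v-T_1(Vu)$ at $u_*$ is onto.} We can write $V=V_1+V_2$, where $V_2\in C_c^\infty$ and $V_1$ is arbitrarily small in $L^{\frac{d+1}2}\cap L^{\frac q{q-1}}L^{\frac{2q}{q-1}}$. By Rellich's theorem, multiplication by $V$ is therefore compact from $\mathcal Y$ to $\mathcal N$. So $1-T_1V$ is a Fredholm operator on $\mathcal Y$. It follows that $d\mathcal F$ has closed range and complemented kernel.

Let $\ell\in\mathcal Y^*$ vanish on the range. Then $\ell=0$ on $P_L(1)$. Define $\psi\in\mathcal N^*=L^\infty L^2+S^{1-\kappa}$ by $\int\psi h=\ell(Th)$. Then
\begin{equation}\label{psi}
\ell(u)=\int\psi Vu\quad(u\in\mathcal Y),\qquad\int\psi h=\int\psi V\,Th\quad(h\in\mathcal N).
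\end{equation}
We have to show that $\psi=0$.

Let $h\in C_c^\infty(\{|x|<|t|+1\})$. The solution $u$ of $\Box u=h$ with zero data vanishes in $\Omega_1$. So $u-Th\in P_L(1)$, and $\int\psi h=\ell(u)=\int\psi Vu=0$. Thus $\psi=0$ in $\{|x|<|t|+1\}$.

Next we show that $\psi$ has finite energy. The transpose of $T$ is $T^t=E_{\mathrm{adv}}+M^\dagger E$, where $E_{\mathrm{adv}}=E_\ret-E$ and $M^\dagger$ is the adjoint of $M$ for the symplectic form. This form puts $\Hc^{\kappa,0}$ in duality with $\Hc^{1-\kappa,1}=\Hc^{1-\kappa}\cap\Hc$. By Lemma \ref{l:M}(2), $T^t$ is bounded from $L^1L^2\cap N^{1-\kappa}$ to $X\cap X^{1-\kappa}$. The function $V_2\psi$ is in $L^2$ with compact support, so it lies in the first of these spaces. As $V_1$ is small, there is $\tilde\psi\in X\cap X^{1-\kappa}$ such that
\[ \tilde\psi=T^t(V_1\tilde\psi+V_2\psi). \]
By \eqref{psi}, $\psi-\tilde\psi$ annihilates the range of $1-V_1T$, which is the whole of $\mathcal N$. So $\psi=\tilde\psi\in X$ and $\Box\psi=V\psi$. Proposition \ref{p:uc} now gives $\psi=0$.

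\emph{Step 3: conclusion.} By the submersion theorem, $\mathcal F^{-1}(0)$ is a $C^1$ submanifold near $u_*$. The map $(v,u)\mapsto\vec u(0)$ sends it to $\Pc^{\ext}(1)$. By \eqref{equiv}, it is a local homeomorphism onto a neighbourhood of $\vec u_*(0)$ in $\Pc^{\ext}(1)$. By the last assertion of Step 1, its differential is an isomorphism from $\ker d\mathcal F$ onto the closed subspace of $\Hc$ described in the theorem. It is therefore a $C^1$ embedding near $u_*$.
\end{proof}

\subsection{The exceptional case}

\begin{proof}[Proof of Theorem \ref{t:counter}]
All functions are radial. Let $n=\frac{d-2}2$ and $\varphi=\varphi_n$. In this proof $\sigma=\log r$, and in $\Omega_0$ we write
\[ u=r^{-n}w(\sigma,\theta),\qquad h=r^{-n-2}F(\sigma,\theta). \]
Let $\|\cdot\|_k$ be the $C^{1/4}$ norm in the variables $(\sigma,\sin\theta)$ on $[k-2,k+2]\times[-1,1]$. For $\gamma\in\{\frac78,\frac98\}$,
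\begin{equation}\label{radsob}
\|w\|_k\lesssim e^{(\gamma-1)k}\sup_t\|\vec u(t)\|_{\Hc^\gamma}.
\end{equation}
Indeed, by scaling we may take $k=0$. As a function of $r$ on a compact interval, $u(t)$ is bounded in $H^{7/8}\subset C^{3/8}$ and Lipschitz in time with values in $H^{-1/8}$. So it is $C^{1/4}$ in time with values in $H^{5/8}\subset C^0$.

\emph{Step 1: the linear problem.} Assume that $F=0$ for $\sigma\le-3$ and $\sup_j\|F\|_j<\infty$. Extend $h$ by $0$ outside $\Omega_0$. Write $h=\sum h_j$ with a smooth partition of unity in $\sigma$, where $h_j$ is supported in $|\sigma-j|\le1$. Compactly supported $C^{1/5}$ functions belong to $H^{1/8}$, and the cutoff to $|x|>|t|$ is bounded on that space. By scaling,
\[ \|h_j\|_{L^1\dot H^{\gamma-1}}\lesssim e^{(1-\gamma)j}\|F\|_j,\qquad\tfrac78\le\gamma\le\tfrac98 . \]
Let $v_j^+$ and $v_j^-$ be the free waves $-\coth(\pi D)ZP_+^0Eh_j$, computed in $\Hc^{9/8}$ and in $\Hc^{7/8}$ respectively. The operator $D^{-1}$ is $i$ times the primitive from $-\infty$ in the first space, and from $+\infty$ in the second. By \eqref{sigma},
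\[ v_j^+-v_j^-=-\frac i{2\pi}\int_\R U_\tau Z(1+J)Eh_j\,d\tau=\frac{1-J}{2\pi}\int_\R U_\tau Ch_j\,d\tau . \]
The radial, dilation invariant free waves on which $J=-1$ form a line. By Lemma \ref{l:res}, this line is spanned by a wave $\Theta$ which equals $r^{-n}\varphi$ in $\Omega_0$. Moreover, by density and the identity $r\,dr\,dt/\rho=r^2d\sigma\,d\theta$,
\[ v_j^+-v_j^-=\frac\Theta{\pi n}\iint F_j\varphi\,d\sigma\,d\theta , \]
where $F_j=r^{n+2}h_j$. Note that $\|\Delta_k\Theta\|_\Hc$ is a positive constant, independent of $k$. Define
\begin{gather*}
u_-=\sum_jv_j^+\in\Hc^{9/8},\qquad u=u_-+E_\ret h,\\
\alpha(\sigma)=\frac1{\pi n}\int_{-\infty}^\sigma\int_{-\pi/2}^{\pi/2}F\varphi\,d\theta\,d\sigma' .
\end{gather*}
Given $k$, estimate the terms with $j\ge k$ in $\Hc^{9/8}$. For $j<k$, replace $v_j^+$ by $v_j^-$ plus a multiple of $\Theta$, and estimate in $\Hc^{7/8}$. With \eqref{radsob}, this gives
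\begin{equation}\label{lin}
\begin{multlined}
\|w-\alpha\varphi\|_k+\|\Delta_{-k}(u_--\alpha(k)\Theta)\|_\Hc+\|\Delta_{-k}(\vec u(0)-u_-)\|_\Hc\\
\lesssim\sum_je^{-|j-k|/8}\|F\|_j .
\end{multlined}
\end{equation}
The same bound holds with $C^{1/5}$ norms on the right.

\emph{Step 2: a fixed point.} Let $c_*=\frac1{\pi n}\int|\varphi|^{q+1}d\theta$, let $\alpha_0>0$ be small, and put
\[ A(\sigma)=\big(\alpha_0^{1-q}+(q-1)c_*\sigma_+\big)^{-\frac1{q-1}},\qquad b_k=\alpha_0e^{-|k|/8}+\one_{k\ge0}A(k)^q . \]
Thus $A'=-c_*A^q$ for $\sigma>0$, and $|A'|\le c_*\alpha_0^{q-1}A$. Let $\mathcal K$ be the set of functions $w^\perp$ with $\|w^\perp\|_k\le C_0b_k$ for all $k$. It is convex, and compact for locally uniform convergence.

Fix $\zeta\in C_c^\infty((-3,-2))$ with $\iint\zeta\varphi^2=\pi n$. Fix a smooth function $\chi$ equal to $0$ for $\sigma\le-1$ and to $1$ for $\sigma\ge0$. Given $w^\perp\in\mathcal K$, define $\alpha$ and $F$ by the differential equation
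\[ \alpha'=\frac1{\pi n}\int F\varphi\,d\theta,\qquad F=\alpha_0\zeta\varphi+\chi f(\alpha\varphi+w^\perp),\qquad\alpha=0\ \text{ for }\sigma\le-3 . \]

We claim that $\frac12A\le\alpha\le2A$ for $\sigma\ge0$, if $\alpha_0$ is small in terms of $C_0$. We have $\alpha(0)=\alpha_0+O(\alpha_0^q)$, and $|w^\perp|/A\lesssim\alpha_0^{q-1}+e^{-\sigma/10}$ for $\sigma\ge0$. Here the constants depend on $C_0$. As long as $y=\alpha/A$ stays in $[\frac12,2]$, the defocusing sign gives
\[ y'=A^{q-1}\Big(c_*(y-y^q)+O\big(\alpha_0^{q-1}+e^{-\sigma/10}\big)\Big). \]
Choose $\sigma_1$ large, depending on $C_0$. On $[0,\sigma_1]$, the function $y$ changes by $O(\alpha_0^{q-1}\sigma_1)$. For $\sigma\ge\sigma_1$, the right hand side is positive at $y=\frac12$ and negative at $y=2$. This proves the claim.

It follows that
\[ \|F\|_j\lesssim\alpha_0\one_{|j|\le5}+\one_{j\ge-3}\big(A(j)+C_0b_j\big)^q . \]
Since $q>1$ and $A$ varies slowly, the right hand side of \eqref{lin} is at most $Cb_k$. The constant $C$ is independent of $C_0$ once $\alpha_0$ is small. So, for $C_0$ large, the map $w^\perp\mapsto w-\alpha\varphi$ sends $\mathcal K$ into itself. It is continuous: locally uniform convergence in $\mathcal K$ implies local convergence of $F$ in $C^{1/5}$. By the Schauder--Tychonoff theorem, it has a fixed point. For this fixed point $w=\alpha\varphi+w^\perp$, so that $\Box u=f(u)$ in $\Omega_1$.

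\emph{Step 3: conclusion.} As $q\le2$,
\[ \sum_kb_k\lesssim\alpha_0,\qquad\sum_{k\ge0}A(k)^2\approx\int_0^{\alpha_0}A^{2-q}\,dA\approx\alpha_0^{3-q}. \]
So $h\in L^1L^2$, with norm $\lesssim\alpha_0$. By \eqref{lin}, $u_-$ and $\vec u(0)$ belong to $\Hc$, and
\[ \|\vec u(0)\|_\Hc\approx\alpha_0^{\frac{3-q}2}=\alpha_0^{\frac{d-4}{d-2}},\qquad\sup_k\|\Delta_k\vec u(0)\|_\Hc+\sum_{k\ge0}\|\Delta_k\vec u(0)\|_\Hc\lesssim\alpha_0 . \]
The relation $\tanh(\pi D)u_-=-ZP_+^0Eh$ holds in $\Hc^{9/8}$, and therefore in $\Hc$. By Lemma \ref{l:mellin}, $u$ is non radiative. The small solution of \eqref{nlw} with data $\vec u(0)$ coincides with $u$ in $\Omega_1$, so $\vec u(0)\in\Pc(1)$.

By Lemma \ref{l:M}(1), every unit vector $v\in P_L(1)$ satisfies $\sum_{k\le0}\|\Delta_kv\|_\Hc\lesssim1$. Hence $\|\pi_1\vec u(0)\|_\Hc\lesssim\alpha_0$. Letting $\alpha_0\to0$ gives the sequence $v_i$.

Theorem \ref{t:small} provides an element of $\Pc(1)$ with the same projection as $v_i$ and with norm $O(\alpha_0)$. It differs from $v_i$, so $\Pc(1)$ is not a graph over $P_L(1)$.

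Finally, every small $v\in\Pc(1)$ satisfies $\|P_\pm v\|_\Hc\lesssim\|v\|_\Hc^q$. If $\Pc(1)$ were a $C^1$ submanifold near $0$, its tangent space at $0$ would therefore be contained in $P_L(1)$. This would force $\|v_i-\pi_1v_i\|_\Hc=o(\|v_i\|_\Hc)$, which is false.
\end{proof}

\appendix

\section{A dispersive estimate between hyperboloids}\label{a:disp}

Let $\mathsf W=C-iE$. This is the convolution with $c_d\big(|x|^2-(t-i0)^2\big)^{-m}$. In the variables $\rho^m\mathsf Wh$ and $\rho^{m+2}h$ on $\Omega_0$, it commutes with translations in $\sigma$. For $\tau=\sigma-\sigma'\ne0$, its kernel is the operator $k(\tau)$ on $\dS$ given by
\[ k(\tau;y,y')=c_d\big(2(\cosh\tau-y\cdot y')\pm i0\big)^{-m}. \]
The sign matters only when $y\cdot y'>1$, and it then depends only on $(y,y')$. Indeed, the set of $\tau$ for which $e^\tau y-y'$ is causal is an interval, on which the time component of this vector does not vanish.

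The following estimate is an exterior counterpart of those obtained inside the light cone by Georgiev, Lindblad and Sogge \cite{GLS} and by Tataru \cite{Tat}. Like theirs, it is proved by complex interpolation.

\begin{prop}\label{p:disp}
For $\tau\ne0$, we have $\|k(\tau)\|_{L^{p'}(\dS)\to L^p(\dS)}\lesssim|\sinh\tau|^{-2/p}$. For $h\in C_c^\infty(\Omega_0)$,
\[ (\mathsf Wh)^\flat(\sigma)=\int e^{-(\sigma-\sigma')/2}k(\sigma-\sigma')h^\sharp(\sigma')\,d\sigma' . \]
\end{prop}

\begin{proof}
\emph{Step 1: a trace estimate.} Let $\mathfrak h$ be the space of waves $v=e^{-it|\nabla|}v_0$ with the norm $\|v_0\|_{\dot H^{1/2}}$. The dilations $v\mapsto e^{m\sigma}v(e^\sigma\cdot)$ form a unitary group $e^{i\sigma\Lambda}$ on $\mathfrak h$. We claim that, for $v$ in a core of $\langle\Lambda\rangle^{1/2}$ and for all $\sigma$,
\begin{equation}\label{trace}
\|\partial_\sigma(\rho^mv)(\sigma)\|_{L^2(\dS)}\lesssim\|\langle\Lambda\rangle^{1/2}v\|_{\mathfrak h}.
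\end{equation}
By orthogonality, it suffices to treat one normalized spherical harmonic $Y$, with a uniform constant. Let $n=l+\frac{d-2}2$ and
\[ v=r^{-m}b(t,r)Y,\qquad b=r^{1/2}\int_0^\infty e^{-it\nu}J_n(r\nu)\beta(\nu)\,d\nu . \]
Then $\|v\|_{\mathfrak h}=\|\beta\|_{L^2}$, and $\Lambda$ acts on $\beta$ as $i(\nu\partial_\nu+\frac12)$. We take $\beta\in C_c^\infty((0,\infty))$ with $\int\nu^{-1/2}\beta=0$. Such functions form a core, because the Mellin transform at one point is not a continuous functional on the domain of $\langle\Lambda\rangle^{1/2}$.

In the coordinates $t=e^\sigma\sinh\eta$ and $r=e^\sigma\cosh\eta$, the left side of \eqref{trace} is $\|\partial_\sigma b\|_{L^2(d\eta)}$, and
\[ \partial_\sigma^2b+Lb=0,\qquad L=-\partial_\eta^2-\big(n^2-\tfrac14\big)\sech^2\eta . \]
For $r\le1$ we have $b=O(r)$. For $r\ge1$, the asymptotic expansion of $J_n$ gives
\[ b=b_+(e^{\sigma-\eta})+b_-(e^{\sigma+\eta})+O(1/r),\qquad b_\pm(s)=c_\pm\int e^{\pm is\nu}\nu^{-1/2}\beta\,d\nu , \]
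with $|c_\pm|=(2\pi)^{-1/2}$. The remainder remains $O(1/r)$ after applying $\partial_\sigma$ or $\partial_\eta$.

The functions $b_\pm$ are Schwartz and vanish at $0$. So $b(\sigma)$ is bounded in $L^2(d\eta)$ for $\sigma\in\R$. Its components on the negative spectrum of $L$ would grow exponentially in one direction, and therefore vanish. Hence $\langle Lb,b\rangle\ge0$. Evaluating the conserved energy as $\sigma\to+\infty$, we get
\[ \|\partial_\sigma b\|_{L^2}^2\le\|\partial_\sigma b\|_{L^2}^2+\langle Lb,b\rangle=2\sum_\pm\int_0^\infty s|b_\pm'(s)|^2ds\lesssim\|\nu^{1/2}\beta\|^2_{\dot H^{1/2}(\R)}, \]
with a constant independent of $n$. Finally, $\|\nu^{1/2}\beta\|_{\dot H^{1/2}}\lesssim\|\langle\Lambda\rangle^{1/2}\beta\|_{L^2}$. This follows by interpolating the family $\beta\mapsto\nu^\zeta\beta$, which is bounded on $L^2$ for $\Re\zeta=0$, and from the domain of $\Lambda$ to $\dot H^1$ for $\Re\zeta=1$. This proves \eqref{trace}.

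Thus there is a bounded operator $\Ac:\mathfrak h\to L^2(\dS)$ such that
\[ \partial_\sigma(\rho^mv)(\sigma)=\Ac\langle\Lambda\rangle^{1/2}e^{i\sigma\Lambda}v . \]
By \eqref{str}, this identity extends to all $v\in\mathfrak h$ in the sense of distributions. The operator $\mathsf W$ is the composition of the inclusion $\mathfrak h\subset L^p(\R^{1+d})$ with its adjoint. So, as distributions in $\tau$,
\begin{equation}\label{TT}
-k''(\tau)=\Ac\langle\Lambda\rangle e^{i\tau\Lambda}\Ac^* .
\end{equation}

\emph{Step 2: an analytic family.} As $k(-\tau)=k(\tau)^*$, we may assume $\tau>0$. When tested on $C_c^\infty(\dS)$, the function $k(\tau)$ is smooth, and is $O(e^{-m\tau})$ at infinity together with its derivatives. Set
\begin{gather*}
k_\zeta(\tau)=\frac1{\Gamma(\zeta)}\int_0^\infty s^{\zeta-1}e^{-s}k(\tau+s)\,ds,\\
F_\zeta(\tau)=k_\zeta(\tau)-2k_\zeta(\tau+1)+k_\zeta(\tau+2).
\end{gather*}
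These extend to entire functions of $\zeta$, and $k_0=k$. By \eqref{TT},
\[ F_\zeta(\tau)=\Ac\,\langle\Lambda\rangle\frac{(1-e^{i\Lambda})^2}{\Lambda^2}(1-i\Lambda)^{-\zeta}e^{i\tau\Lambda}\Ac^* . \]
So $\|F_\zeta(\tau)\|_{L^2\to L^2}\lesssim e^{C|\Im\zeta|}$ for $\Re\zeta\ge-1$.

For $\Re\zeta=m$, we claim that
\begin{equation}\label{linf}
|(\zeta-m)\,k_\zeta(\tau;y,y')|\lesssim e^{C|\Im\zeta|}(\sinh\tau)^{-m}.
\end{equation}
In the rest of this step, constants may grow like $e^{C|\Im\zeta|}$. According to the sign of $\pm i0$, deform the contour into the segment $[0,1\pm i]$ followed by a horizontal half line. On the new contour,
\[ |\cosh(\tau+s)-y\cdot y'|\ge\sinh(\tau+\Re s)\,|\sin\Im s| . \]
With $\tau_*=\min(\tau,1)$, the part $|s|\ge\tau_*$ therefore contributes $O((\sinh\tau)^{-m})$. For $|s|\le\tau_*$, write
\[ \cosh(\tau+s)-y\cdot y'=\sinh\tau\,\big(\mu+s+O(|s|^2/\tau_*)\big),\qquad\mu\in\R . \]
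The imaginary parts of $\mu+s$ and of the bracket have the same sign and are $\gtrsim|s|$. So dropping the error term, and replacing $e^{-s}$ by $1$, costs $O((\sinh\tau)^{-m})$.

It remains to bound $\int s^{\zeta-1}(\mu+s)^{-m}ds$ over this part of the segment. The portion $|s|\le|\mu|$ is $O(1)$. On the rest, $(\mu+s)^{-m}=s^{-m}(1+O(|\mu/s|))$, and $\int s^{\zeta-m-1}ds=O(|\zeta-m|^{-1})$. This proves \eqref{linf}.

We apply Stein's interpolation theorem to $(\zeta-m)F_\zeta(\tau)$ between $\Re\zeta=-1$ and $\Re\zeta=m$. It gives $\|F_0(\tau)\|_{L^{p'}\to L^p}\lesssim(\sinh\tau)^{-2/p}$. The bound for $k$ follows, since
\[ k(\tau)=\sum_{j\ge0}(j+1)F_0(\tau+j). \]

\emph{Step 3: there is no contribution from $\tau=0$.} In the variables $\rho^m\mathsf Wh$ and $\rho^{m+2}h$, the operator $\mathsf W$ is bounded from $L^{p'}$ to $L^p$ by \eqref{str}. So is the convolution with $k$, by the Hardy--Littlewood--Sobolev inequality. Their difference is local in $\sigma$. Cut two test functions into slices of width $\mu$ in $\sigma$. Only adjacent slices interact, so the difference contributes $O(\mu^{2/p'-1})$, which tends to $0$ with $\mu$. Finally, $\rho^mu=e^{\sigma/2}u^\flat$ and $\rho^{m+2}h=e^{\sigma/2}h^\sharp$.
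\end{proof}

\section{Unique continuation from the interior of the cone}\label{a:uc}

We use the estimate of Kenig, Ruiz and Sogge \cite[Theorem 2.1]{KRS}, in the following form. There is a constant $C$ such that, for every real affine function $\ell$ and every $\phi\in C_c^\infty(\R^{1+d})$,
\begin{equation}\label{krs}
\|e^\ell\phi\|_{L^p}\le C\|e^\ell\Box\phi\|_{L^{p'}} .
\end{equation}
By mollification, \eqref{krs} holds for compactly supported $\phi\in L^p$ with $\Box\phi\in L^{p'}$. The use of an inversion below also comes from \cite{KRS}. The geometry is that of the characteristic problem studied by Ionescu and Klainerman \cite{IK}.

\begin{prop}\label{p:uc}
Let $V\in L^{(d+1)/2}(\R^{1+d})$, and let $\psi\in X$ solve $\Box\psi=V\psi$. If $\psi=0$ in $\{|x|<|t|+1\}$, then $\psi=0$.
\end{prop}

\begin{proof}
Assume that $\supp\psi$ is not empty. For $z_0$ close to $0$, the function $(z-z_0)^2$ is positive on $\supp\psi$ and tends to $+\infty$ with $z$. The function
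\[ z_0\mapsto\min_{z\in\supp\psi}(z^2-2z\cdot z_0) \]
is concave, so it is differentiable at some $z_0$ close to $0$. At such a point the minimizer $z_1$ is unique. After a translation, we may thus assume that $z^2\ge z_1^2>0$ on $\supp\psi$, with equality only at $z_1$.

The inversion $\tilde z=(z+z_1)/(z+z_1)^2$ is a diffeomorphism near $z_1$, and $\tilde z^2>0$ there. The function $\tilde\psi(\tilde z)=(\tilde z^2)^{-m}\psi(z)$ solves $\Box\tilde\psi=\tilde V\tilde\psi$ near the image $\tilde z_1$ of $z_1$, where $\tilde V=(\tilde z^2)^{-2}V(z)$. Moreover
\[ z^2-z_1^2=-\ell(\tilde z)/\tilde z^2,\qquad\ell(\tilde z)=2\tilde z\cdot z_1-1 . \]
So $\ell\le0$ on $\supp\tilde\psi$, with equality only at $\tilde z_1$.

Choose a cutoff $\chi$ equal to $1$ near $\tilde z_1$, with support so small that
\[ C\|\tilde V\|_{L^{(d+1)/2}(\supp\chi)}\le\tfrac12 . \]
The commutator $[\Box,\chi]\tilde\psi$ belongs to $L^{p'}$, and it is supported in $\{\ell\le-\delta\}$ for some $\delta>0$. We apply \eqref{krs} with the weight $\lambda\ell$ and absorb the potential term. This gives
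\[ \|e^{\lambda\ell}\chi\tilde\psi\|_{L^p}\lesssim e^{-\lambda\delta}\qquad\text{for all }\lambda>0 . \]
Hence $\tilde\psi=0$ near $\tilde z_1$, which contradicts $z_1\in\supp\psi$.
\end{proof}

\end{document}
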